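# Can matter interfere if the gravitational field is classical?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gedankenexperiments with two gravitating bodies have not forced the quantization of gravity, because a minimal length or a finite amount of classical noise restores consistency. Here we give one for which neither remedy works. It consists of $L^4$ identical interferometer runs on a spacetime lattice, with only one run at a time in superposition. If the field carries only classical information from earlier to later times, we prove that the mean visibility, after subtracting the phases predicted by general relativity, is at most of order $1/(N\sqrt L)$. Here $N$ is the classical radiation spectrum of one run, integrated in units of gravitons. The noise need not be Gaussian, Markovian or spatially local, and an explicit model attains the bound up to a constant factor. Consequently, quantum mechanics, the retarded linearized Einstein equations and homogeneity of spacetime leave a classical field no room for interference: every interferometer with $N>0$ would have zero visibility. We also find the sharp scaling of the visibility when the classical field is allowed to absorb gravitational waves.

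## I. Introduction

Bohr and Rosenfeld tied the quantum nature of the electromagnetic field to that of charged test bodies [1]. Bronstein saw that their reasoning does not transfer to gravity, since heavy probes distort the field they measure [2]. Recent attempts at a substitute use a paradox in which Bob learns the path of Alice's interfering mass from its distant field [3,4]. Belenchia et al. resolved it with vacuum fluctuations and gravitons [5]. Rydving, Aurell and Pikovski showed that a Planck-length limit on resolution is enough, and concluded that no known Gedankenexperiment compels quantization [6]. Danielson, Satishchandran and Wald removed that resolution by reading out a spin instead of fringes [7]. Their version still does not exclude a noisy classical field, which simply never gives Bob the information [8,9].

Such fields have consistent Newtonian models [10,11] and a proposed relativistic theory [12]. They must decohere matter [13,14], and the minimal noise is known for time-local Galilean dynamics [15] and for linear monitoring with feedback [16]. These floors are finite, so only experiment can exclude them. Similarly, data from one interferometer can imply gravitational entanglement, provided the Schrödinger evolution is verified accurately enough [17]. There are signs that relativity is more restrictive. Relativistic Markovian hybrid dynamics has divergences [18], and a classical field driven by white noise has a variance that grows with time [19,20]. Noise accumulated from many sources has also been used against one pairwise Newtonian model [21]. These results concern particular kinds of noise.

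We show that retarded propagation defeats every classical mediator, whatever its noise. To our knowledge, neither this statement nor the sharp rate behind it has been obtained before. We set $\hbar=c=1$.

## II. The Gedankenexperiment

In one *run*, a spin with basis states $s=0,1$ steers a mass along one of two paths, which are then recombined. Outside the run the two spin states gravitate identically. Let $\tau^{\mu\nu}$ be the difference between the stress-energy tensors of the two paths, including the recoil of the laboratory. We take it to be smooth, conserved, and supported in $|t|<a/4$, $|\mathbf x|<a/4$. As a classical source, $\tau^{\mu\nu}$ radiates an energy spectrum $dE/d\omega$, and we define

$$
N=\int_0^\infty \frac{d\omega}{\omega}\,\frac{dE}{d\omega}. \tag{1}
$$

This definition does not presuppose gravitons. We require only $N>0$. Any multipole will do, including the octopole that dominates the symmetric arrangement of Ref. [6].

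Now place a copy of the run at each point $x_i\in a\{1,\dots,L\}^4$. Thus $L^3$ laboratories each perform $L$ *rounds*, with fresh spins every time. Let $r_i$ be the round of run $i$. Runs in the same round are spacelike separated.

One run, $i$, belongs to Alice. She prepares $(|0\rangle+|1\rangle)/\sqrt2$ and records the complex fringe amplitude $C_i(s)=2\langle1|\rho_i|0\rangle$ of her final spin state. Every other run $j$ belongs to a Bob, who tosses a coin and sends his mass along the definite path $s_j$. Classical general relativity predicts that the Bobs shift Alice's phase by $\sum_jR_{ij}s_j$. The coefficients $R_{ij}$ are computed in Appendix A and vanish unless $r_j<r_i$. Afterwards Alice collects the coin values, subtracts the predicted shift, and averages over the coins:

$$
V_i=\Big|\,\mathbb E_s\Big[C_i(s)\,e^{-i\sum_jR_{ij}s_j}\Big]\Big|. \tag{2}
$$

The experiment is repeated with each run in the role of Alice.

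We consider three assumptions.

**(A) Quantum mechanics.** The spins evolve by a linear, completely positive, trace-preserving map that leaves the path labels unchanged. Only gravity connects different runs.

**(B) Einstein response.** A body on a definite path is a classical source. Its only effect on another interferometer is the phase shift due to its retarded linearized field.

**(C) Homogeneity.** The visibility $V$ of a given interferometer, operated alone, does not depend on where or when it is operated.

Assumptions (B) and (C) give

$$
V_i=V\qquad\text{for all } i \text{ and all } L. \tag{3}
$$

## III. The outcome with a quantized field

In linearized quantum gravity, a prescribed source displaces the vacuum into a coherent state. The standard influence functional [22,7,23] then gives

$$
C_i(s)=e^{-N/2}\,e^{i\varphi_i}\,e^{i\sum_jR_{ij}s_j}, \tag{4}
$$

where $\varphi_i$ does not depend on the coins. The three assumptions are therefore compatible with one another, and $V=e^{-N/2}$. For $N\ll1$ every Alice sees almost perfect interference, however large the array.

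## IV. The outcome with a classical field

We call the mediator *classical* if all that it carries from one round to the next is a classical variable $g_r$. This variable may contain the entire history of the metric. Given $g_{r-1}$, round $r$ may be any quantum instrument acting jointly on its $L^3$ spins, with outcome $g_r$.

This class is wider than local operations with classical communication. It allows the spatially correlated noise through which some hybrid models entangle simultaneous masses [24]. We use only one consequence of the definition: a product input yields an output that is a mixture of states factorizing between rounds.

**Theorem 1.** *Let $N>0$. Every classical mediator obeying (A) satisfies*

$$
\frac1{L^4}\sum_iV_i^2\le\frac{\kappa}{N^2L}. \tag{5}
$$

*The constant $\kappa$, given in Eq. (B8), depends neither on $L$ nor on the mediator. It is bounded for $N\le1$ at fixed $a$ and fixed shape of the radiation spectrum.*

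The proof is in Appendix B. Intuitively, the bound is a version of Olbers' paradox. A classical field must extract each path from a measurement, and a run stays coherent only if that measurement is noisy. The noise is then radiated along with the signal. Its intensity falls as the inverse square of the distance, while the number of runs on Alice's past light cone grows as the square. The work in the proof is to show that no correlation of the noise between laboratories avoids this accumulation.

Inserting Eq. (3) into Eq. (5) gives the main conclusion.

**Corollary.** *Under (A), (B) and (C), a classical mediator gives $V=0$ for every interferometer with $N>0$. If $V>0$, then gravity entangles different rounds of the array, with all spins prepared in superposition, as soon as $L>\kappa/(N^2V^2)$.*

Unlike in the entanglement proposals [25], no entanglement has to be observed. Any nonzero visibility of one interferometer suffices.

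**The Planck length does not help.** With spin readout no small length is resolved [7]. If spatial fringes are used instead, Ref. [6] estimates their spacing as $\delta_f\sim l_p(m_p/m_A)(T_A/d)$, for mass $m_A$, duration $T_A$ and path separation $d$. This far exceeds $l_p$ for $m_A\ll m_p$, and Theorem 1 holds for every mass. The small individual shifts $R_{ij}$ are never measured. An error $\epsilon$ in the total subtracted phase changes $V_i$ by at most $\epsilon$, so a Planck cutoff costs only $\epsilon\sim l_p/\delta_f$.

**The field can be kept weak.** Stretch all lengths and times by a factor $\zeta$ at fixed masses and velocities, so that $\tau(x)\to\zeta^{-3}\tau(x/\zeta)$. This leaves $N$, $R_{ij}$ and $\kappa$ unchanged. For any fixed $L$, the gravitational radius of the whole array becomes an arbitrarily small fraction of $a$. Bronstein's obstacle therefore does not arise.

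We next show that Eq. (5) has the right dependence on both $N$ and $L$. The constant $\beta$ below is that of the Lemma in Appendix A.

**Theorem 2.** *Put $K=4\beta N^2L$. There is a local, causal, classical mediator with $V_i\ge e^{-\sqrt K/2}$ for all $i$. If $K\ge2$, there is also one with $V_i\ge1/(2\sqrt K)$.*

*Proof.* We use measurement and feedback, as in Refs. [10,11]. Measure each path at the start of its run, with Kraus operators $\sum_s\sqrt{\pi(y-s)}\,|s\rangle\langle s|$, where $\pi$ is a probability distribution. Apply to run $i$ the relative phase $\sum_jR_{ij}y_j$, which is that of the classical retarded field of the earlier records. For a definite path, $y_j=s_j+\xi_j$ with independent errors $\xi_j$ drawn from $\pi$. Hence

$$
V_i=\sum_y\sqrt{\pi(y)\pi(y-1)}\;\prod_j\big|\mathbb E\,e^{iR_{ij}\xi}\big|, \tag{6}
$$

with an integral in place of the sum for continuous $\pi$. By Eq. (A3) and part (i) of the Lemma, each earlier round contributes at most $4\beta N^2$ to $\sum_jR_{ij}^2$. This sum is therefore at most $K$.

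A Gaussian $\pi$ of variance $v$ gives $V_i\ge\exp[-1/(8v)-vK/2]$. The choice $v=1/(2\sqrt K)$ proves the first claim.

For the second, take $\pi(0)=1-p$ and $\pi(\pm1)=p/2$, with $p=1/K\le1/2$. The first factor in Eq. (6) is $\sqrt{2p(1-p)}\ge\sqrt p$. The product is $\prod_j[1-p(1-\cos R_{ij})]\ge1-pK/2=1/2$. ∎

For $N\le1$, the best classical mean visibility is thus of order

$$
\min\{1,\;1/(N\sqrt L)\}. \tag{7}
$$

When $L\ll N^{-2}$, a classical field reproduces the quantum visibility almost perfectly. So the skeptical conclusion of Ref. [6] holds for small arrays of weakly radiating runs, and fails for large ones.

One might try to save a classical field by giving up (B) and letting the vacuum absorb gravitational waves. The required absorption can be quantified.

**Theorem 3.** *Let a classical mediator obey (A) and (C), and obey (B) with $R_{ij}$ replaced by $R_{ij}e^{-(r_i-r_j)/\Theta}$, where $\Theta\ge8$. Then*

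$$
V^2\le\frac{16\kappa}{N^2\Theta}. \tag{8}
$$

The proof is at the end of Appendix B. The scaling is again sharp. With the damped couplings, $\sum_jR_{ij}^2\le2\beta N^2\Theta$ even on the infinite lattice. The models of Theorem 2 can then be run at every lattice site, and they achieve the stated visibilities with $K=2\beta N^2\Theta$.

## V. Conclusions

Quantum matter, Einstein's retarded response and homogeneity together forbid a classical gravitational field, as soon as one radiating interferometer shows any interference. The field must carry quantum information while it propagates. The argument relies on radiation: an instantaneous interaction does not couple different rounds, which is why the Newtonian models [10,11] are unaffected.

The result has definite limits. It is a theorem about linear response on flat spacetime, and it does not derive the graviton Fock space. It yields no laboratory constraint, since $N^{-2}$ is enormous for real interferometers. A classical theory can also reject one of the assumptions:

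- Mean-field gravity rejects (A). With the usual measurement postulates, such nonlinear dynamics permits superluminal signalling [26].
- A theory can reject (B) by absorbing waves, or by letting distant classical bodies destroy interference.
- A theory can reject (C) through a noise level that grows from a preferred initial time.

Theorem 1 uses neither (B) nor (C), so it still constrains theories of the last two kinds.

## Appendix A: Field modes shared by the runs

The linearized coupling is $\frac12\int h_{\mu\nu}T^{\mu\nu}d^4x$. Write $\bar\tau_{\mu\nu}=\tau_{\mu\nu}-\frac12\eta_{\mu\nu}\tau^\alpha{}_\alpha$ and $D_{\rm ret}=\delta(t-|\mathbf x|)/(4\pi|\mathbf x|)$. The retarded field of $\tau$ is $h_{\mu\nu}=16\pi G\,D_{\rm ret}*\bar\tau_{\mu\nu}$. For $i\ne j$ we therefore have $R_{ij}=R(x_i-x_j)$, where

$$
R(x)=8\pi G\int d^4X\,d^4Y\,\tau^{\mu\nu}(X)\,D_{\rm ret}(x+X-Y)\,\bar\tau_{\mu\nu}(Y). \tag{A1}
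$$

This is gauge invariant because $\tau$ is conserved. The self-phase is absorbed in $\varphi_i$, and we set $R_{ii}=0$.

Let $\omega=|\mathbf k|$ and $\tilde\tau(\mathbf k)=\int d^4x\,e^{i(\omega t-\mathbf k\cdot\mathbf x)}\tau(x)$. The radiation spectrum is [27]

$$
\nu(\mathbf k)=\frac{G}{2\pi^2\omega}\Big(\tilde\tau^{\mu\nu*}\tilde\tau_{\mu\nu}-\tfrac12|\tilde\tau^\alpha{}_\alpha|^2\Big),\qquad N=\int\nu\,d^3k. \tag{A2}
$$

Conservation reduces the bracket to the squared norm of the transverse traceless part, so $\nu\ge0$. Conservation and compact support give $\int\tau^{\mu\nu}d^4x=0$, so $\nu$ is bounded. Since $\tau$ is smooth, $\nu$ decays faster than any power.

Define vectors in $L^2(\mathbb R^3)$ by $e_i(\mathbf k)=\sqrt{\nu(\mathbf k)}\,e^{i(\omega t_i-\mathbf k\cdot\mathbf x_i)}$. Put $u_{ij}=\langle e_j,e_i\rangle$, with the inner product antilinear in the first slot. Then $\|e_i\|^2=N$. The identity

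$$
D_{\rm ret}(x)-D_{\rm ret}(-x)=\int\frac{d^3k}{(2\pi)^3\omega}\sin(\omega t-\mathbf k\cdot\mathbf x)
$$

gives

$$
\Delta_{ij}:=R_{ij}-R_{ji}=2\,\mathrm{Im}\,u_{ij}. \tag{A3}
$$

By causality, $\Delta_{ij}=R_{ij}$ if $r_i>r_j$, and $\Delta_{ij}=0$ if $r_i=r_j$. All matrix norms below are operator norms.

**Lemma.** *There are constants $\beta,\gamma,\delta$, depending only on $a$ and $\nu/N$, such that for every $L$:*

*(i) the matrix $(u_{ij})$ restricted to one round has norm at most $\beta N$;*

*(ii) the matrix $(u_{ij}^2)$ on the whole array has norm at most $\gamma N^2$;*

*(iii) some orthogonal projection $\Pi$ of rank at most $M=\delta L^3$ satisfies $\|(1-\Pi)e_i\|^2\le N/8$ for all $i$.*

*Proof.* (i) The matrix is a block of a convolution on $a\mathbb Z^3$. By Poisson summation, its symbol is $(2\pi/a)^3\sum_{\mathbf n\in\mathbb Z^3}\nu(\mathbf k+2\pi\mathbf n/a)$. This is bounded, and we call its supremum $\beta N$.

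(ii) As a function of $x_i-x_j$, $u_{ij}^2$ is the Fourier transform of

$$
\varrho(Q)=\int d^3k\,d^3k'\,\nu(\mathbf k)\nu(\mathbf k')\,\delta^4(Q-k-k'),
$$

where $k$ and $k'$ are future null vectors. The massless two-body phase space is $\int d^3k\,d^3k'\,\delta^4(Q-k-k')/(4\omega\omega')=\pi/2$ inside the forward cone, and zero outside. Hence

$$
\varrho(Q)\le2\pi\sup_{\omega+\omega'=Q^0}\omega\nu(\mathbf k)\,\omega'\nu(\mathbf k').
$$

One of the two frequencies is at least $Q^0/2$, and $|\mathbf Q|\le Q^0$. So $\varrho$ is bounded and decays rapidly. The symbol $(2\pi/a)^4\sum_{n\in\mathbb Z^4}\varrho(Q+2\pi n/a)$ is then bounded, and we call its supremum $\gamma N^2$.

(iii) Choose $k_0$ so that $\nu$ has weight at most $N/16$ outside $[-k_0,k_0]^3$. Cut this cube into $\lceil10k_0La\rceil^3$ equal cells, each of side at most $1/(5La)$. Let $e_c$ be the vector associated with the center of the array, and let $\Pi$ project onto the span of its restrictions to the cells. Within a cell, the phase of $e_i$ relative to $e_c$ differs from its midpoint value by at most

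$$
\frac{(1+\sqrt3)La}{2}\cdot\frac{\sqrt3}{10La}<\frac14 .
$$

Thus $\|(1-\Pi)e_i\|^2\le N/16+N/16$, and we may take $\delta=(10k_0a+1)^3$. ∎

## Appendix B: Proof of the visibility bound

Two standard ideas enter. The observables we use are analogues of the stabilizers in entanglement witnesses for graph states [28]. The counting of modes is a regularized form of Welch's argument that many vectors in few dimensions must overlap [29]. From part (iii) of the Lemma we need only the weaker bound $N/4$.

### 1. Reduction to product states

Let $\rho$ be the output when all spins start in $(|0\rangle+|1\rangle)/\sqrt2$. Define $\sigma_i=|0\rangle\langle1|_i$ and $U_i=\exp(-i\sum_jR_{ij}\hat s_j)$. The map in (A) fixes every path state, so its Kraus operators are diagonal in the path basis. Preparing the Bobs' paths by coin tosses is then equivalent to measuring them in $\rho$, and

$$
V_i=2\,|\mathrm{Tr}\,\rho\,\sigma_iU_i|.
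$$

The sum $\sum_iV_i^2$ is convex in $\rho$. It therefore suffices to treat a pure product over rounds, $\bigotimes_r\psi_r$, with each $\psi_r$ arbitrary.

Let $U_{ir}$ be the factor of $U_i$ that acts on round $r<r_i$, and set

$$
b_i=2|\langle\sigma_i\rangle|\le1,\qquad \ell_{ir}=1-|\langle U_{ir}\rangle|^2,\qquad q_i=\sum_{r<r_i}\ell_{ir}.
$$

Then $V_i^2=b_i^2\prod_r(1-\ell_{ir})\le b_i^2e^{-q_i}$. For $\mu>0$, let $f_i=b_i^2$ if $q_i\le\mu$, and $f_i=0$ otherwise. With $F(\mu)=\sum_if_i$,

$$
\sum_iV_i^2\le\int_0^\infty e^{-\mu}F(\mu)\,d\mu. \tag{B1}
$$

Fix $\mu$ with $F=F(\mu)>0$, and define

$$
\Phi=\sum_if_i|e_i\rangle\langle e_i|,\qquad \lambda=\frac{NF}{4M},\qquad B=(\Phi+\lambda)^{-1},\qquad z=\frac N\lambda=\frac{4M}F .
$$

Let $w_{ij}=\langle e_j,Be_i\rangle$ and $c_{ij}=\mathrm{Im}\,w_{ij}$. Both $c$ and $\Delta$ are antisymmetric, and $\Delta$ vanishes within a round. Hence

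$$
S:=\sum_{i,j}f_if_jc_{ij}\sin\Delta_{ij}=2\sum_{r_i>r_j}f_if_jc_{ij}\sin R_{ij}. \tag{B2}
$$

We bound $S$ from both sides.

### 2. Upper bound from an uncertainty relation

Fix a round $r$ and write $\psi=\psi_r$. In this step $j$ runs over round $r$ and $i$ over later rounds. Rephase each $\sigma_j$ so that $\langle\sigma_j\rangle=b_j/2$. The Pauli operators $X_j=\sigma_j+\sigma_j^\dagger$ and $Y_j=i(\sigma_j-\sigma_j^\dagger)$ then satisfy $\langle X_j\rangle=b_j$, $\langle Y_j\rangle=0$ and

$$
U_{ir}^\dagger Y_jU_{ir}=Y_j\cos R_{ij}+X_j\sin R_{ij}.
$$

Put $O_i=\sum_jc_{ij}\sqrt{f_j}\,Y_j$ and $O_i'=U_{ir}^\dagger O_iU_{ir}$. For a suitable phase $\theta$,

$$
\|e^{i\theta}U_{ir}\psi-\psi\|^2=2(1-|\langle U_{ir}\rangle|)\le2\ell_{ir}.
$$

Comparing the expectation of $O_i$ in these two vectors, and using $\sqrt{f_j}\,b_j=f_j$, gives

$$
\sum_jc_{ij}f_j\sin R_{ij}=\langle O_i'\rangle-\langle O_i\rangle\le\sqrt{2\ell_{ir}}\,\big(\|O_i\psi\|+\|O_i'\psi\|\big). \tag{B3}
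$$

Let $Z_{ij}=\sqrt{f_i}\,c_{ij}$. Let $E$ be the operator with columns $e_j$, and $E_f$ the operator with columns $\sqrt{f_i}\,e_i$. Then $Z$ is the entrywise imaginary part of the transpose of $E^\dagger BE_f$. We have $\|E\|^2\le\beta N$ by (i), and $\|BE_f\|^2\le\|B\Phi B\|\le1/(4\lambda)$. Therefore

$$
\|Z\|\le\tfrac12\sqrt{\beta z}. \tag{B4}
$$

We use two elementary facts.

- For any vectors $\phi_j$, one has $\sum_i\|\sum_jZ_{ij}\phi_j\|^2\le\|Z\|^2\sum_j\|\phi_j\|^2$.
- Entrywise multiplication by a matrix of inner products $(v_i,v_j')$ increases the norm by at most the factor $\max\|v_i\|\max\|v'_j\|$. Indeed, the product equals $J^\dagger(Z\otimes1)J'$, where $J$ and $J'$ attach $v_i$ and $v'_j$ to the basis vectors.

By Eq. (A3), $R_{ij}$ is a real inner product of vectors of norms $\sqrt N$ and $2\sqrt N$. Expanding in power series, entrywise multiplication by $\cos R_{ij}$ and $\sin R_{ij}$ costs at most $\cosh2N$ and $\sinh2N$. With $F_r=\sum_jf_j$, it follows that

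$$
\sum_if_i\|O_i\psi\|^2\le\|Z\|^2F_r,\qquad \sum_if_i\|O_i'\psi\|^2\le e^{4N}\|Z\|^2F_r .
$$

Multiply Eq. (B3) by $f_i$, sum over $i$, and apply the Cauchy–Schwarz inequality with Eq. (B4):

$$
\sum_{i,j}f_if_jc_{ij}\sin R_{ij}\le(1+e^{2N})\sqrt{\beta z/2}\,\Big(F_r\sum_if_i\ell_{ir}\Big)^{1/2}.
$$

Now sum over $r$ and apply Cauchy–Schwarz again. Since $\sum_rF_r=F$ and $\sum_if_iq_i\le\mu F$,

$$
S\le(1+e^{2N})\sqrt{2\beta\mu z}\;F. \tag{B5}
$$

### 3. Lower bound from counting modes

Here $i$ and $j$ run over the whole array. Let $\Psi=\sum_if_i\,e_i\otimes e_i$. From $2\,\mathrm{Im}\,w\,\mathrm{Im}\,u=\mathrm{Re}(w\bar u-wu)$ we obtain

$$
\sum_{i,j}f_if_jc_{ij}\Delta_{ij}=\mathrm{Tr}\,B\Phi^2-\langle\Psi,(B\otimes1)\Psi\rangle. \tag{B6}
$$

For the first term, note that $\lambda B\Phi\le\lambda$ and $\lambda B\Phi\le\Phi$. Use the first inequality on the range of $\Pi$ and the second on its complement. By (iii),

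$$
\lambda\,\mathrm{Tr}\,B\Phi\le\lambda M+\mathrm{Tr}(1-\Pi)\Phi\le NF/2 .
$$

Since $\mathrm{Tr}\,\Phi=NF$, this gives $\mathrm{Tr}\,B\Phi^2=\mathrm{Tr}\,\Phi-\lambda\,\mathrm{Tr}\,B\Phi\ge NF/2$.

For the second term, (ii) and $f_i\le1$ give $\|\Psi\|^2=\sum f_if_ju_{ij}^2\le\gamma N^2F$. As $\|B\|\le1/\lambda$, this term is at most $\gamma zNF$.

It remains to restore the sine, using $|\sin\Delta_{ij}-\Delta_{ij}|\le\frac43|u_{ij}|^3$. We have

$$
\sum f_if_j|w_{ij}|^2=\mathrm{Tr}(B\Phi)^2\le\frac{\mathrm{Tr}\,\Phi}{4\lambda}=\frac{zF}4,\qquad \sum f_if_j|u_{ij}|^6\le\gamma^2N^6F .
$$

The last bound holds because $|u_{ij}|\le N$, and because each row of $(u_{ij}^2)$ has Euclidean norm at most $\gamma N^2$. By Cauchy–Schwarz, the sine changes Eq. (B6) by at most $\frac23\gamma N^3\sqrt z\,F$. Altogether,

$$
S\ge NF\Big(\tfrac12-\gamma z-\tfrac23\gamma N^2\sqrt z\Big). \tag{B7}
$$

### 4. Conclusion of the proof

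Equations (B5) and (B7) imply

$$
\gamma z+\tfrac23\gamma N^2\sqrt z+(1+e^{2N})\frac{\sqrt{2\beta\mu z}}{N}\ge\frac12 .
$$

Either the first term is at least $1/8$, or the second is at least $1/8$, or the third is at least $1/4$. In each case,

$$
F(\mu)=\frac{4M}z\le4M\Big[8\gamma+29\gamma^2N^4+32\beta(1+e^{2N})^2\frac{\mu}{N^2}\Big].
$$

This also holds when $F(\mu)=0$. Substituting into Eq. (B1), with $M=\delta L^3$, gives $\sum_iV_i^2\le\kappa L^3/N^2$, where

$$
\kappa=4\delta\big[8\gamma N^2+29\gamma^2N^6+32\beta(1+e^{2N})^2\big]. \tag{B8}
$$

This proves Theorem 1. ∎

### 5. Absorption

Choose real unit vectors $\chi_r$ with $\langle\chi_r,\chi_{r'}\rangle=e^{-|r-r'|/\Theta}$, for example $\chi_r(y)=\sqrt{2/\Theta}\,e^{-(y-r)/\Theta}$ supported on $y>r$. Replace $e_i$ by $e_i\otimes\chi_{r_i}$. Equation (A3) then holds for the damped couplings, and (i) is unchanged. Part (ii) survives, because $(u_{ij}^2)$ is multiplied entrywise by inner products of unit vectors.

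Take $L=\lfloor\Theta/8\rfloor\ge\Theta/16$, and replace $\Pi$ by $\Pi\otimes|\chi_c\rangle\langle\chi_c|$ with $c=(L+1)/2$. The rank is the same, and the projection retains at least a fraction $\frac78e^{-1/8}>\frac34$ of each squared norm. Steps 1–4 therefore apply with the same $\kappa$. With $V_i=V$ they give $V^2\le\kappa/(N^2L)\le16\kappa/(N^2\Theta)$, which is Theorem 3. ∎

## References

[1] N. Bohr and L. Rosenfeld, Mat.-Fys. Medd. Dan. Vid. Selsk. **12**, No. 8 (1933).

[2] M. Bronstein, Phys. Z. Sowjetunion **9**, 140 (1936).

[3] G. Baym and T. Ozawa, Proc. Natl. Acad. Sci. USA **106**, 3035 (2009).

[4] A. Mari, G. De Palma and V. Giovannetti, Sci. Rep. **6**, 22777 (2016).

[5] A. Belenchia et al., Phys. Rev. D **98**, 126009 (2018).

[6] E. Rydving, E. Aurell and I. Pikovski, arXiv:2107.07514.

[7] D. L. Danielson, G. Satishchandran and R. M. Wald, Phys. Rev. D **105**, 086001 (2022).

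[8] A. Großardt, arXiv:2107.14666.

[9] For further assessments see N. Huggett, N. Linnemann and M. Schneider, arXiv:2205.09013; N. Mitrakos, M. Papageorgiou, T. R. Perche and M. Christodoulou, arXiv:2601.03214.

[10] D. Kafri, J. M. Taylor and G. J. Milburn, New J. Phys. **16**, 065020 (2014).

[11] A. Tilloy and L. Diósi, Phys. Rev. D **93**, 024026 (2016).

[12] J. Oppenheim, Phys. Rev. X **13**, 041040 (2023).

[13] D. Kafri and J. M. Taylor, arXiv:1311.4558.

[14] J. Oppenheim, C. Sparaciari, B. Šoda and Z. Weller-Davies, Nat. Commun. **14**, 7910 (2023).

[15] G. Fabiano, T. Fujita, A. Matsumura and D. Carney, arXiv:2603.26075.

[16] D. Miki, A. Li, Y. Ma, Y. Liu and Y. Chen, arXiv:2611.17642.

[17] M. Plávala, arXiv:2508.03052.

[18] L. Diósi, arXiv:2404.07723.

[19] J. Oppenheim and E. Panella, arXiv:2511.10738.

[20] For the corresponding gravitational modes see J. Oppenheim and M. Sajjad, arXiv:2605.05375.

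[21] N. Altamirano, P. Corona-Ugalde, R. B. Mann and M. Zych, arXiv:1612.07735.

[22] R. P. Feynman and F. L. Vernon, Ann. Phys. (N.Y.) **24**, 118 (1963).

[23] M. Christodoulou et al., Phys. Rev. Lett. **130**, 100202 (2023).

[24] D. Trillo and M. Navascués, arXiv:2411.02287; O. Angeli and M. Carlesso, arXiv:2501.16253.

[25] S. Bose et al., Phys. Rev. Lett. **119**, 240401 (2017); C. Marletto and V. Vedral, ibid. **119**, 240402 (2017).

[26] N. Gisin, Helv. Phys. Acta **62**, 363 (1989).

[27] S. Weinberg, *Gravitation and Cosmology* (Wiley, 1972), Ch. 10.

[28] G. Tóth and O. Gühne, Phys. Rev. A **72**, 022340 (2005).

[29] L. R. Welch, IEEE Trans. Inf. Theory **20**, 397 (1974).
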